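\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}\numberwithin{theorem}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\en}{\mathbf e}
\newcommand{\dd}{\mathbf d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title[Allard regularity for Abelian Yang--Mills--Higgs]{A Short Proof of Allard Regularity for the Abelian Yang--Mills--Higgs Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the Allard regularity theorem of Nguyen--Wang for the self-dual Abelian Yang--Mills--Higgs equations, in all dimensions and for all levels $\{u_\e=t\}$ with $|t|\leq1-b$. Rigidity of entire solutions with almost unit density is derived from an approximate mean value property of affine functions, without any excess decay or integrality theorem. Curvature bounds for the nodal set come from one energy estimate for the gauge-invariant derivatives of the solution, so neither Fermi coordinates nor an approximate solution is needed. The remaining levels are controlled by differentiating the Biot--Savart formula along the nodal set.
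\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the level sets of critical points of the self-dual Abelian Yang--Mills--Higgs (YMH) energy
\begin{align*}
E_\e(u,A;\Omega)=\int_\Omega\left(|du-\imath Au|^2+\e^2|dA|^2+\frac{(1-|u|^2)^2}{4\e^2}\right).
\end{align*}
Here $\Omega\subset\R^{n+2}$ with $n\geq1$, the function $u$ is complex valued, and $A$ is a real one-form.

Pigati--Stern \cite{PS} showed that, as $\e\to0$, the energy of critical points concentrates on stationary integral varifolds of codimension two. In the opposite direction, Badran--del Pino \cite{BdP} built solutions near suitable minimal submanifolds. The model thus plays the part that the Allen--Cahn equation plays for hypersurfaces. For that equation, regularity near a sheet of multiplicity one rests on the rigidity theorems of Savin \cite{Savin} and Wang \cite{Wang} and on the second order estimates of Wang--Wei \cite{WW}.

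For the YMH equations, De Philippis--Halavati--Pigati \cite{DHP} proved decay of the tilt excess. They deduced rigidity in ambient dimension at most four, and for minimisers in every dimension. Starting from their decay theorem, Nguyen--Wang \cite{NW} obtained the two results below. Our purpose is to prove both by a shorter route. The first settles the Gibbons conjecture posed in \cite{DHP}.

\begin{theorem}[Strengthened Gibbons]\label{Gibbons}
There is $\tau_1=\tau_1(n)>0$ with the following property. Let $(u,A)$ be a critical point of $E_1$ on $\R^{n+2}$ with nonzero energy, and suppose that
\begin{align*}
\limsup_{R\to\infty}\frac{E_1(u,A;B_R)}{|B_R^n|}\leq2\pi+\tau_1.
\end{align*}
Then, after an isometry of $\R^{n+2}$ and a change of gauge, $(u,A)$ is the pullback of the planar vortex of degree one.
\end{theorem}

The second is the Allard theorem. Nonzero levels of $u$ depend on the gauge, and we impose the Coulomb--Neumann condition
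\begin{align}\label{Coulomb}
d^\star A=0\quad\text{in }B_{R_0},\qquad A(\nu)=0\quad\text{on }\partial B_{R_0}.
\end{align}
Critical points are smooth in the open ball. We use \eqref{Coulomb} only in its weak form: $A\in L^2(B_{R_0})$ is orthogonal to all gradients.

\begin{theorem}\label{Main}
There are $\tau_0,R_0>0$ depending only on $n$, and for $\alpha\in[0,1)$ and $b\in(0,1)$ there are $\e_0,C_0>0$ depending only on $n,\alpha,b$, such that the following holds. Let $\e\leq\e_0$, and let $(u_\e,A_\e)$ be a critical point of $E_\e$ in $B_{R_0}$ satisfying \eqref{Coulomb} and
\begin{align*}
|u_\e(0)|\leq1-b,\qquad E_\e(u_\e,A_\e;B_{R_0})\leq(2\pi+\tau_0)|B_{R_0}^n|.
\end{align*}
After a rotation independent of $t$, for every $t\in\mathbb C$ with $|t|\leq1-b$ the set $\{u_\e=t\}\cap(B_2^n\times B_2^2)$ is the graph of a map $f_\e^t:B_2^n\to\R^2$, and
\begin{align*}
\|f^t_\e\|_{C^{2,\alpha}(B_2^n)}\leq C_0,\qquad\|f^t_\e-f^0_\e\|_{C^{2,\alpha}(B_2^n)}\leq C_0\e^{(1-\alpha)/4}.
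\end{align*}
Moreover, let $\mathcal U_\e$ be the union of the normal discs of radius $1/4$ centred on the graph of $f_\e^0$ over $B_{3/2}^n$. Then $\mathcal U_\e\subset B_{R_0}$, and $\{u_\e=t\}\cap\mathcal U_\e\cap(B_1^n\times\R^2)$ is the graph of $f^t_\e$ over $B_1^n$.
\end{theorem}

This contains \cite[Theorem 1.4]{NW}, with $\delta=1/2$ and $r_*=1/4$ in the notation used there. We now describe the three parts of the proof and their sources.

For Theorem \ref{Gibbons}, we apply the Gaussian monotonicity formula with the weights $|\ell-v|^2$, where $\ell$ is affine and $v$ is an arbitrary constant. If the density is nearly minimal, a discriminant inequality shows that on the vortex core $\ell$ nearly equals its Gaussian average. That average is smooth, so Taylor's formula improves the flatness of the core, and iteration confines the core to a bounded neighbourhood of a plane. This one-page argument replaces the decay theorem of \cite{DHP}, and we do not need the integrality theorem of \cite{PS} either.

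Weighted Gaussian monotonicity goes back to Huisken and Ecker \cite{Huisken,Ecker}. De Philippis--Gasparetto--Schulze \cite{DGS} combined weighted monotonicity with a viscosity argument to prove Allard's theorem. Pigati \cite{Pigati} recently bounded the width of a measure by the rate at which its Gaussian density ratios tend to one; here no rate is known in advance. To pass from bounded height to rigidity we use the main idea of \cite{NW}, a cylindrical monotonicity formula based on an improved Modica inequality. We prove both in a Gaussian form that takes a few lines.

For the nodal set we keep the scheme of \cite{WW,CM,NW}: the mean curvature is shown to be quadratically small, and point-picking does the rest. Instead of perturbing a curved model solution, we work with the fields $(\nabla_vu,\iota_vF_A)$. They solve the linearised equation exactly, a fact also exploited by Badran \cite{Badran} for stable solutions. A single energy estimate for them, on a cylinder of logarithmic size, replaces the constructions of \cite[Sections 4--6]{NW}.

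For the other levels, we recover $A$ from its curvature by the Biot--Savart formula and differentiate twice along the nodal set. This bounds the third derivatives of $f_\e^t$ by $\e^{-\eta}$ for every $\eta>0$. Since $|f_\e^t-f_\e^0|\leq C\e$, interpolation finishes the proof. No comparison with a model curvature and no estimate of a gauge function is involved.

Besides standard identities, elliptic estimates and interpolation, we quote only the classical facts listed in Section \ref{Classical}. Section \ref{Preliminary} collects these facts and the pointwise estimates. Theorem \ref{Gibbons} is proved in Section \ref{Rigidity}, the nodal estimates in Section \ref{Curvature}, and Theorem \ref{Main} in Section \ref{Levels}. The boundary condition enters only in Appendix \ref{Appendix}.

\section{Preliminaries and notations}\label{Preliminary}

Replacing $(u_\e,A_\e)$ by $(u_\e(\e x),\e A_\e(\e x))$, we take $\e=1$ and work on a ball of large radius $R$. Put $N=n+2$ and write $x=(y,z)\in\R^n\times\R^2$. Indices $i,j$ refer to $y$, indices $\beta,\gamma$ to $z$, and $a,a',a''$ to all coordinates. Repeated indices are summed. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

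\subsection{Variational Equations}
Set $\nabla=d-\imath A$, $F=dA$, $\langle\phi,\phi'\rangle=\Re(\phi\bar\phi')$ and
\begin{align*}
w=\tfrac12(1-|u|^2),\qquad\en=|\nabla u|^2+|F|^2+w^2,\qquad\mu=\tfrac1{2\pi}\en\,dx.
\end{align*}
A \emph{solution} is a smooth pair satisfying
\begin{align}\label{YMH}
\nabla^\star\nabla u=wu,\qquad d^\star F=\mathbf j:=\langle\nabla u,\imath u\rangle.
\end{align}
Let $\psi=2\,\Re(\nabla u)\wedge\Im(\nabla u)$. Differentiating \eqref{YMH} gives (see \cite{PS})
\begin{align}\label{Bochner}
\begin{gathered}
(-\Delta+|u|^2)w=|\nabla u|^2,\qquad(-\Delta+|u|^2)F=\psi,\\
J:=F+d\mathbf j=\psi+2wF,\qquad|J|\leq\en.
\end{gathered}
\end{align}
For a vector $v$ put $V_v=(\nabla_vu,\iota_vF)$, and write $V_a=V_{\partial_a}$. The stress-energy tensor
\begin{align*}
T_{aa'}=\en\,\delta_{aa'}-2\langle V_a,V_{a'}\rangle
\end{align*}
is divergence free, and
\begin{align}\label{Trace}
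T\leq\en I,\qquad\tr T=n\en+2(w^2-|F|^2).
\end{align}

\subsection{Linearised operator}
On pairs $\Phi=(\phi,B)$ consisting of a complex function and a one-form, let $\mathcal L=\nabla^\star\nabla+\mathcal P$, where
\begin{align*}
\mathcal P\Phi=\bigl((|u|^2-w)\phi+2\imath B_a\nabla_au,\ |u|^2B-2\langle\nabla u,\imath\phi\rangle\bigr).
\end{align*}
The potential $\mathcal P$ is symmetric and equals $I+O(\sqrt{\en})$ where $\en\leq1$. For every constant vector $v$,
\begin{align}\label{Jacobi}
\mathcal LV_v=0.
\end{align}
The first component follows by applying $\nabla_v$ to the first equation of \eqref{YMH} and commuting derivatives. The second is the equation for $F$ in \eqref{Bochner}.

\subsection{Classical results}\label{Classical}
We use the following facts.
\begin{enumerate}[(F1)]
\item \cite{Taubes,JT} Up to translation and gauge, the planar Bogomolny equations $\nabla_1u+\imath\nabla_2u=0$, $F_{12}=w$ have exactly one finite-energy solution of degree one. It has energy $2\pi$ and the form $u_0=f_0(r)e^{\imath\varphi}$, $A_0=a_0(r)\,d\varphi$, where $f_0'>0$ on $[0,\infty)$ and $f_0,a_0\to1$ at infinity. In particular $u_0$ is a diffeomorphism onto the open unit disc, $d^\star A_0=0$, and $|A_0|\leq C/(1+r)$.
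\item \cite{Stuart,GS} At $(u_0,A_0)$, the quadratic form of $\mathcal L$ on $H^1(\R^2;\mathbb C\oplus\R^2)$ is nonnegative and vanishes only on the span of $V_1,V_2$.
\item \cite{Allard} There is $\tau_A(n)>0$ such that a properly embedded minimal $n$-submanifold $\Sigma\ni0$ of $\R^N$ with $\mathcal H^n(\Sigma\cap B_r)\leq(1+\tau_A)|B_r^n|$ for all $r$ is a plane.
\item \cite{IL} A closed two-form $J\in L^1(B_R)$ has a primitive $\vartheta$ with $\|\vartheta\|_{L^1}\leq CR\|J\|_{L^1}$.
\end{enumerate}
By a \emph{vortex} in $\R^N$ we mean the pullback of $(u_0,A_0)$, up to isometry and gauge. Its zero set is its \emph{axis}.

\subsection{Pointwise estimates}
The next lemma is an interior form of the Modica inequality and the monotonicity formula of \cite{PS}; compare \cite{BGH}. Allowing all forms of comass at most one includes the improvement found in \cite{NW}; see also \cite{Badran}.

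\begin{lemma}\label{Modica}
Let $(u,A)$ be a solution in $B_R$ with $R\geq1$ and $\mu(B_R)\leq3|B_R^n|$, and let $\sigma\in(0,1)$. Let $\omega$ be a constant two-form with $\omega(v,v')\leq|v||v'|$ for all $v,v'$. Then in $B_{(1-\sigma)R}$,
\begin{align}\label{ModicaIneq}
\langle F,\omega\rangle\leq w+C_\sigma R^{-2},\qquad|F|\leq w+C_\sigma R^{-2}.
\end{align}
If $B_s(x)\subset B_{(1-\sigma)R}$ and $D(r)=\mu(B_r(x))/|B_r^n|$, then
\begin{align}\label{Monotone}
\sqrt{D(r)}\leq\sqrt{D(s)}+C_\sigma R^{-1},\qquad0<r\leq s.
\end{align}
\end{lemma}
\begin{proof}
We have $\langle\psi,\omega\rangle\leq|\nabla u|^2$. By \eqref{Bochner} and Kato's inequality, $g=(\langle F,\omega\rangle-w)_+$ satisfies $\Delta g\geq|u|^2g$. Also $g^2\leq C\en$, so
\begin{align*}
g=|u|^2g+2wg\leq\Delta g+C\en,\qquad\int_{B_R}g\leq CR^{n+1}.
\end{align*}
Testing the first inequality with a cutoff gives $\int_{B_{(1-\sigma/2)R}}g\leq C_\sigma R^n$. As $g$ is subharmonic, $g\leq C_\sigma R^{-2}$ in $B_{(1-\sigma)R}$. Taking the supremum over $|\omega|\leq1$ gives the bound for $|F|$.

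It follows that $|F|^2-w^2\leq C_\sigma R^{-2}\sqrt{\en}$. The divergence theorem and \eqref{Trace} give $\int_{B_r(x)}\tr T\leq r\int_{\partial B_r(x)}\en$. Hence $D'\geq-C_\sigma R^{-2}\sqrt D$ by Cauchy--Schwarz, which proves \eqref{Monotone}.
\end{proof}

Where $|F|\leq w+1$, both $u$ and $F$ are bounded. Elliptic estimates for \eqref{YMH} in local Coulomb gauges then bound all covariant derivatives of $u$ and $F$ at unit distance from the boundary of that region. Such solutions are therefore compact in $C^\infty_{\rm loc}$ modulo gauge, and \eqref{Jacobi} gives
\begin{align}\label{Elliptic}
|\nabla^mV_v(x)|\leq C_m\sup_{B_1(x)}|V_v|.
\end{align}

Fix $c_0>0$ so small that $\en\leq c_0$ implies $\mathcal P\geq\frac12I$ and $|w|\leq\frac18$. Define the \emph{core}
\begin{align*}
Z=\{\en\geq c_0\}.
\end{align*}
Off $Z$, equations \eqref{Jacobi} and \eqref{Bochner} give $\Delta|V_v|^2\geq|V_v|^2$ and $\Delta w^2\geq w^2-\frac14|\nabla u|^2$. So each of the functions $g=|V_v|^2$ and $g=w^2+\sum_a|V_a|^2$ satisfies $\Delta g\geq\frac12g$ there. Comparison with the barrier $\sum_a\cosh(\frac12(x_a'-x_a))$ yields
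\begin{align}\label{Decay}
g(x)\leq\sup_{Z\cap B_r(x)}g+Ce^{-cr}\sup_{B_r(x)}g,
\end{align}
where the supremum over the empty set is zero. The second choice of $g$ dominates $\en$, so $\en$ decays exponentially away from $Z$.

\section{Height bound and vanishing of the excess}\label{Rigidity}

Let $\mathcal S$ be the class of entire solutions with $\en\not\equiv0$ and
\begin{align*}
\Theta_\infty:=\limsup_{R\to\infty}\mu(B_R)/|B_R^n|\leq2.
\end{align*}
Letting $R\to\infty$ in Lemma \ref{Modica} shows that for such solutions \eqref{ModicaIneq} and \eqref{Monotone} hold without error terms. Thus $\Theta_\infty$ is a limit, and $\mu(B_r(x))\leq\Theta_\infty|B_r^n|$ for every ball.

By \eqref{Decay}, the core is nonempty and $\en\leq Ce^{-c\dd}$, where $\dd=\dist(\cdot,Z)$. The derivative bounds give $\mu(B_1(p))\geq c$ for $p\in Z$. Hence a maximal $2$-separated subset of $Z\cap B_{r+m}(x)$ has at most $C(r+m)^n$ points when $m\geq1$. The balls of radius $m+2$ about these points cover $B_r(x)\cap\{\dd\leq m\}$. Summing over $m\in\mathbb N$, we obtain
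\begin{align}\label{Tail}
\int_{B_r(x)}\dd^2\,d\mu\leq Cr^n,\qquad r\geq1.
\end{align}

Given a splitting $x=(y,z)$, write $F_{yy}$, $F_{yz}$ and $F_\perp=F(\partial_{z^1},\partial_{z^2})$ for the parts of $F$. Since $|F|\leq w$,
\begin{align}\label{Tilt}
\mathbf t:=\tfrac12T_{\beta\beta}=|\nabla_yu|^2+|F_{yy}|^2+w^2-F_\perp^2\geq\sum_j|V_j|^2.
\end{align}

\subsection{Gaussian monotonicity}
Put
\begin{align*}
\rho_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s},\qquad\Theta(p,s)=\int\rho_s(x-p)\,d\mu(x).
\end{align*}
A \emph{height function of rank $m$} is an affine map $\ell:\R^N\to\R^m$ whose differential has orthonormal rows.

\begin{lemma}\label{Weighted}
For a solution in $\mathcal S$ and a nonnegative polynomial $\phi$,
\begin{align*}
\frac d{ds}\int\phi\,\rho_s(x-p)\,d\mu\geq\frac1{2\pi}\int\rho_s(x-p)\,T:D^2\phi\,dx.
\end{align*}
The right-hand side is nonnegative if $\phi=1$, or if $\phi=|\ell|^2$ for a height function of rank $2$ or $N$. In particular, $\Theta(p,s)$ increases to $\Theta_\infty$ as $s\to\infty$.
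\end{lemma}
\begin{proof}
Take $p=0$. Testing $\operatorname{div}T=0$ with $\phi D\rho_s-\rho_sD\phi$ gives $\int\phi\,T:D^2\rho_s=\int\rho_s\,T:D^2\phi$. By \eqref{Trace},
\begin{align*}
T:D^2\rho_s=\rho_s\left(\frac{T(x,x)}{4s^2}-\frac{\tr T}{2s}\right)\leq\en\,\partial_s\rho_s.
\end{align*}
The sign assertions follow from \eqref{Tilt} and \eqref{Trace}. The limit of $\Theta(p,s)$ is computed from $\mu(B_r(p))/|B_r^n|\to\Theta_\infty$.
\end{proof}

Let $\Theta_*$ be the infimum of $\Theta_\infty$ over $\mathcal S$. It is a positive dimensional constant, because $\mu(B_1(p))\geq c$ on the core.

\begin{lemma}\label{Lower}
For every solution in $\mathcal S$ and every $\delta>0$, there is $s_0\geq1$ such that $\Theta(p,s_0)\geq\Theta_*-\delta$ for all $p\in Z$.
\end{lemma}
\begin{proof}
Otherwise $\Theta(p_m,m)<\Theta_*-\delta$ for some points $p_m\in Z$, $m\in\mathbb N$. Centre the solution at $p_m$ and pass to a limit modulo gauge. The limit has $\en(0)\geq c_0$, so it belongs to $\mathcal S$. By monotonicity it satisfies $\Theta(0,s)\leq\Theta_*-\delta$ for every $s$. This contradicts the definition of $\Theta_*$.
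\end{proof}

\subsection{The height bound}

\begin{proposition}\label{Height}
There is $\delta=\delta(n)>0$ such that, if a solution in $\mathcal S$ has $\Theta_\infty\leq\Theta_*+\delta$, then $Z$ lies within bounded distance of an $n$-plane.
\end{proposition}
\begin{proof}
Assume $0\in Z$. Write $\delta=\lambda^4$, where $\lambda\in(0,1)$ will be chosen small. Lemmas \ref{Weighted} and \ref{Lower} give
\begin{align}\label{Pinched}
\Theta_\infty-2\lambda^4\leq\Theta(p,s_0)\leq\Theta(p,s)\leq\Theta_\infty,\qquad p\in Z,\ s\geq s_0.
\end{align}
The constants $C$ below do not depend on $\lambda$ or $s_0$.

\begin{claim}
Let $r^2\geq s_0$ and $h\geq1$. Let $\ell$ be a height function of rank $2$ or $N$ with
\begin{align}\label{Flat}
|\ell(p)|\leq h\bigl(1+|p|^2/r^2\bigr),\qquad p\in Z.
\end{align}
Define
\begin{align*}
G(x)=\frac1{\Theta_\infty}\int\ell(x')\rho_{r^2}(x'-x)\,d\mu(x'),\qquad\ell'(x)=\ell(x)-G(0)-DG(0)x.
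\end{align*}
Then $|DG(0)|\leq Ch/r$, and
\begin{align}\label{Improved}
|\ell'(p)|\leq C\bigl(\lambda^2h+\sqrt{s_0}\bigr)\bigl(1+|p|^2/(\lambda r)^2\bigr),\qquad p\in Z.
\end{align}
\end{claim}
\begin{proof}[Proof of Claim]
A point of $Z$ nearest to $x$ has norm at most $2|x|$. Hence $|\ell(x)|\leq h(1+4|x|^2/r^2)+\dd(x)$ for every $x$. By \eqref{Tail} and the bound for $\mu$ on balls,
\begin{align*}
\int|\ell(x')|^2\rho_{2r^2}(x'-x)\,d\mu(x')\leq Ch^2,\qquad|x|\leq r.
\end{align*}
Since $|D^m\rho_{r^2}|\leq Cr^{-m}\rho_{2r^2}$ for $m\leq2$, we get $|D^mG|\leq Chr^{-m}$ in $B_r$.

Fix $p\in Z\cap B_r$, and let $\nu$ be the signed measure $(\rho_{r^2}-\rho_{s_0})(x-p)\,\mu$. For every constant vector $v$, the map $\ell-v$ is a height function, so $\int|\ell-v|^2\,d\nu\geq0$ by Lemma \ref{Weighted}. This is a nonnegative quadratic polynomial in $v$. Its discriminant and \eqref{Pinched} give
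\begin{align*}
\left|\int\ell\,d\nu\right|^2\leq\int d\nu\int|\ell|^2\,d\nu\leq C\lambda^4h^2.
\end{align*}
On the other hand, $\ell$ is $1$-Lipschitz, so
\begin{align*}
\int\ell\,\rho_{s_0}(x-p)\,d\mu=\Theta(p,s_0)\ell(p)+O(\sqrt{s_0}).
\end{align*}
Using \eqref{Pinched} again, we obtain the mean value property
\begin{align*}
|\ell(p)-G(p)|\leq C\bigl(\lambda^2h+\sqrt{s_0}\bigr).
\end{align*}
Taylor's formula for $G$ now gives $|\ell'(p)|\leq C(\lambda^2h+\sqrt{s_0})+Ch|p|^2/r^2$. For $p\in Z\setminus B_r$ the same bound follows directly from \eqref{Flat} and the bounds for $G(0)$ and $DG(0)$. This proves \eqref{Improved}.
\end{proof}

Let $h(r)$ be the infimum of all $h\geq1$ for which \eqref{Flat} holds for some height function of rank $2$. We apply the Claim twice.

First take $\ell(x)=x$ and $h=r$. Then $D\ell'$ is the symmetric matrix
\begin{align*}
I-\frac1{2r^2\Theta_\infty}\int x\otimes x\,\rho_{r^2}\,d\mu\leq I.
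\end{align*}
Its trace tends to $N-n=2$ as $r\to\infty$, because $\mu(B_r)/|B_r^n|\to\Theta_\infty$. So for large $r$ its two largest eigenvalues are at least $1/N$. Project $\ell'$ on the two corresponding unit eigenvectors and divide by the eigenvalues. The result is a height function of rank $2$, and \eqref{Improved} gives $h(\lambda r)\leq C(\lambda^2r+\sqrt{s_0})$. Therefore
\begin{align}\label{Initial}
h(r)\leq C\lambda r\qquad\text{for all large }r.
\end{align}

Next, for large $r$, take $\ell$ of rank $2$ satisfying \eqref{Flat} with $h=2h(r)$. By \eqref{Initial}, $|D\ell'-D\ell|\leq C\lambda\leq\frac12$ if $\lambda$ is small. Composing $\ell'$ with a linear map of $\R^2$ of norm at most $2$ therefore produces a height function. With $\lambda=\lambda(n)$ small, \eqref{Improved} gives
\begin{align*}
h(\lambda r)\leq C\lambda^2h(r)+C\sqrt{s_0}\leq\tfrac\lambda2h(r)+C\sqrt{s_0}.
\end{align*}
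Iterating, $h(r)\leq(\lambda/2)^mh(\lambda^{-m}r)+2C\sqrt{s_0}$ for all $m$. The first term tends to zero by \eqref{Initial}. Thus $h(r)$ stays bounded as $r\to\infty$. The corresponding height functions are bounded at $0\in Z$, so a subsequence converges to a height function of rank $2$ which is bounded on $Z$.
\end{proof}

\subsection{The Bogomolny equations}

\begin{proposition}\label{Planar}
If the core of a solution in $\mathcal S$ lies within bounded distance of $\R^n\times\{0\}$, then up to gauge and reflection the solution is the pullback of a planar solution of the Bogomolny equations of degree $\Theta_\infty\in\mathbb N$.
\end{proposition}
\begin{proof}
Here constants may depend on the solution. We have $\en\leq Ce^{-c|z|}$, and $d\arg u-A=\mathbf j/|u|^2$ for large $|z|$. By Stokes' theorem,
\begin{align*}
\int_{\R^2}J_\perp(y,z)\,dz=\int_{\R^2}F_\perp(y,z)\,dz=2\pi m.
\end{align*}
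The degree $m$ does not depend on $y$, and after a reflection $m\geq0$. Put $\xi=w-F_\perp\geq0$. The full excess density is
\begin{align*}
\mathbf q=\en-J_\perp=|\nabla_yu|^2+|F_{yz}|^2+|F_{yy}|^2+|\nabla_{z^1}u+\imath\nabla_{z^2}u|^2+\xi^2.
\end{align*}
Apply \eqref{ModicaIneq} to $\omega=dz^1\wedge dz^2+\omega'$, where $\omega'\in\Lambda^2\R^n$ and $|\omega'|\leq1$. This gives $|F_{yy}|\leq\xi$. Together with \eqref{Tilt},
\begin{align}\label{Both}
\sum_j|V_j|^2=|\nabla_yu|^2+|F_{yz}|^2+2|F_{yy}|^2\leq\min\{\mathbf q,\mathbf t\}.
\end{align}
Let $g_s(y)$ be the heat kernel of $\R^n$, and set
\begin{align*}
\mathbf Q(s)=\int\mathbf q\,g_s(y)\,dx,\qquad\mathbf T(s)=\int\mathbf t\,g_s(y)\,dx.
\end{align*}

\medskip\noindent\textbf{Claim 1.} $\int_1^\infty\mathbf T(s)\,ds<\infty$.

\smallskip
Indeed, $\int|z|^2\rho_s\,d\mu$ is bounded in $s$. Lemma \ref{Weighted} with $\phi=|z|^2$ therefore gives $\int_1^\infty\int\mathbf t\rho_s\,dx\,ds<\infty$. Splitting the integral at $|z|=\sqrt s$ shows that $\mathbf T(s)\leq2\int\mathbf t\rho_s\,dx+Ce^{-c\sqrt s}$.

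\medskip\noindent\textbf{Claim 2.} $\liminf_{s\to\infty}\mathbf Q(s)=0$.

\smallskip
By Claim 1, it suffices to find for each $\eta>0$ a constant $C_\eta$ with $\int\mathbf q\,dz\leq\eta+C_\eta\int\mathbf t\,dz$ on every slice $\{y\}\times\R^2$. If there is none, a limit of translates in $y$ has
\begin{align*}
\mathbf t(0,\cdot)\equiv0,\qquad\int\mathbf q(0,z)\,dz\geq\eta,\qquad\int F_\perp(0,z)\,dz\geq0.
\end{align*}
At a point of this slice where $F_\perp\geq0$, \eqref{Tilt} gives $\xi=0$. By \eqref{Bochner},
\begin{align*}
(-\Delta+|u|^2)\xi=|\nabla_yu|^2+|\nabla_{z^1}u+\imath\nabla_{z^2}u|^2.
\end{align*}
The strong maximum principle forces $\xi\equiv0$, so the right-hand side vanishes too. Since $|F|\leq w=F_\perp$, we get $\mathbf q\equiv0$, a contradiction.

\medskip
Now test $\operatorname{div}T=0$ with $Dg_s(y)$. Since $\int J_\perp g_s\,dx$ is constant and $D^2g_s\geq-g_sI/(2s)$, \eqref{Both} gives
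\begin{align*}
\mathbf Q'(s)=\int\en\,\Delta g_s=2\int\langle V_i,V_j\rangle\,\partial_{ij}g_s\geq-\frac1s\min\{\mathbf Q(s),\mathbf T(s)\}.
\end{align*}
The bound by $\mathbf Q$ says that $s\mathbf Q(s)$ is nondecreasing; this is the cylindrical monotonicity of \cite{NW}. The bound by $\mathbf T$ and the two claims give
\begin{align*}
s\mathbf Q(s)\leq\int_s^\infty\mathbf T(s')\,ds'\longrightarrow0\qquad\text{as }s\to\infty.
\end{align*}
Hence $\mathbf q\equiv0$. As $F_{yy}=0$, there is a gauge in which $A$ has no $y$-components. As $V_j=0$, the pair is independent of $y$ in that gauge. It solves the Bogomolny equations with energy $2\pi m$ on each slice, so $\Theta_\infty=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gibbons}]
By Propositions \ref{Height} and \ref{Planar}, every solution in $\mathcal S$ with $\Theta_\infty\leq\Theta_*+\delta$ is planar, and its density is a positive integer. Hence $\Theta_*\geq1$. With $\tau_1=2\pi\min\{\delta,\frac12\}$, a solution as in the theorem is therefore planar of degree one. It is a vortex by (F1).
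\end{proof}

\section{Curvature Estimates}\label{Curvature}

Fix $\tau=\tau(n)\in(0,\frac1{10})$ with $4\pi\tau\leq\tau_1$ and $3\tau\leq\tau_A$. In this section $(u,A)$ is a solution in $B_R$, in any gauge, with
\begin{align}\label{Admissible}
\mu(B_R)\leq(1+\tau)|B_R^n|,
\end{align}
and $R$ is large. We put $M=\{u=0\}$ and from now on $\dd=\min\{\dist(\cdot,M),R\}$. The second fundamental form and mean curvature of $M$ are $\II$ and $H$.

\subsection{The solution at unit scale}
Choose $\sigma=\sigma(n)<\frac1{16}$ with $(1+\tau)(1-8\sigma)^{-n}<1+2\tau$. By \eqref{Monotone} with $s=(1-8\sigma)R$,
\begin{align}\label{Ratio}
\mu(B_r(x))\leq(1+2\tau)|B_r^n|,\qquad x\in B_{4\sigma R},\ r\leq R/2.
\end{align}

\begin{lemma}\label{Unit}
For large $R$, the following hold in $B_{2\sigma R}$.
\begin{enumerate}[\rm(a)]
\item $M$ is a smooth $n$-submanifold. On every fixed ball about $p\in M$, the solution is smoothly close modulo gauge to a vortex with axis $p+T_pM$, and $M$ is smoothly close to this axis, uniformly as $R\to\infty$.
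\item There is $L=L(n)\geq2$ such that $\dd<L$ on $Z$, and $\en+|\nabla^mV_a|\leq C_me^{-c\dd}$ for every $m$. Given $b$, there is $L_b$ such that $\dd\leq L_b$ on $\{|u|\leq1-b\}$ once $R\geq R(b)$.
\item $\mathcal H^n(M\cap B_r(p))\leq(1+3\tau)|B_r^n|$ for $p\in M\cap B_{\sigma R}$ and $r\leq\sigma R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take solutions with $R\to\infty$ and centre them at arbitrary points of $B_{4\sigma R}$. By \eqref{Ratio} and Theorem \ref{Gibbons}, a subsequence converges modulo gauge either to a solution with $\en\equiv0$ or to a vortex. A vortex vanishes transversally on its axis, so its zeros persist along the sequence. This proves (a) and the two bounds for $\dd$ in (b), even in $B_{4\sigma R}$. For $x\in B_{2\sigma R}$, the ball of radius $\sigma\dd(x)-L$ about $x$ then misses $Z$, and the decay follows from \eqref{Decay} and \eqref{Elliptic}.

For (c), choose $\Lambda$ so that the planar vortex has energy more than $2\pi/(1+\tau/2)$ in the disc of radius $\Lambda$. By (a), the normal discs of radius $\Lambda$ along $M$ are disjoint, and the normal exponential map has Jacobian $1+o(1)$ on them. Hence
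\begin{align*}
\mathcal H^n(M\cap B_r(p))\leq(1+\tau/2)\,\mu(B_{r+\Lambda}(p)).
\end{align*}
With \eqref{Ratio}, this proves (c) for $r$ above a dimensional constant. For smaller $r$ use (a).
\end{proof}

We measure the bending of the solution at $p\in M\cap B_{2\sigma R}$ by
\begin{align*}
\kappa(p)=\sup\{|V_v(x)|:x\in B_L(p),\ v\in T_pM,\ |v|=1\}.
\end{align*}
By (a), $\kappa\to0$ uniformly as $R\to\infty$, and $\nabla u$ is uniformly invertible on the normal planes of $M$. Differentiating $u=0$ twice along a geodesic of $M$ gives $\nabla_{\II(v,v)}u=-\nabla_v\nabla_vu$. So by \eqref{Elliptic},
\begin{align}\label{IIkappa}
|\II|\leq C\kappa.
\end{align}

Given a small parameter $k$, we write $X\la Y$ if $|X|\leq C_\eta k^{-\eta}Y$ for every $\eta>0$. We set $\rho=(\log k)^2$. Then $\rho\la1$, while $e^{-c\rho}$ is \emph{negligible}, that is, $O(k^m)$ for every $m$. The Gagliardo--Nirenberg inequalities give the following principle.
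\begin{enumerate}[(I)]
\item Suppose that on a ball of fixed radius the derivatives of $\Phi$ of each order are bounded independently of $k$. If $\Phi\la k^m$ there, pointwise or in $L^2$, then every derivative of $\Phi$ is $\la k^m$ pointwise.
\end{enumerate}
This applies equally to covariant derivatives, as one sees in a radial gauge on the ball.

\subsection{The quadratic estimate}
\emph{Coordinates at $p\in M$} are Euclidean coordinates with origin $p$ and $T_pM=\{z=0\}$. We write $\mathcal C_r=B_r^n\times B_r^2$.

\begin{proposition}\label{Quadratic}
There are $c_1\in(0,\frac14)$ and $k_0>0$, depending only on $n$, such that the following holds for $k\leq k_0$. Suppose that $p\in M$, $B_{1/k}(p)\subset B_{\sigma R}$, and $\kappa\leq k$ on $M\cap B_{1/k}(p)$. Then, in coordinates at $p$:
\begin{enumerate}[\rm(i)]
\item $M\cap\mathcal C_{c_1/k}$ is the graph of $f:B^n_{c_1/k}\to\R^2$, with $|Df|\leq\frac1{10}$ and $|D^2f|\leq Ck$.
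\item The fields $X_j=\partial_j+\partial_jf^\beta(y)\,\partial_\beta$ satisfy $V_{X_j}\la k^2$ for $|y|\leq L$, $|z|\leq\rho$.
\item $H(p)\la k^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $R\geq1/k$ is large. Choose $c'$ small and then $c_1\ll c'$. By \eqref{IIkappa}, every component of $M\cap B_{c'/k}(p)$ that meets $B_{2c_1/k}(p)$ is a nearly flat graph, of area at least $\frac34|B^n_{c'/k}|$. By Lemma \ref{Unit}(c) there is only one such component. This proves (i).

In particular $|f|\leq1$ and $|Df|\leq Ck\rho$ for $|y|\leq6\rho$, and the bound $Ce^{-c|z|}$ holds for $\en$ and for each $\nabla^mV_a$ in $\mathcal C_{5\rho}$.

\medskip\noindent\textbf{Claim 1.} In $\mathcal C_{3\rho}$, the fields $V_j$ and $\nabla_jV_\beta$ and all their derivatives are $\la k$.

\smallskip
A point $x\in Z\cap\mathcal C_{5\rho}$ lies in $B_L(q)$ for some $q\in M$, and $\partial_j$ is within $Ck\rho$ of $T_qM$. So $|V_j(x)|\leq Ck\rho$. By \eqref{Decay} with $r=\rho$, we get $V_j\la k$ throughout $\mathcal C_{4\rho}$, and \eqref{Elliptic} bounds its derivatives. Finally,
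\begin{align*}
\nabla_j\nabla_\beta u=\nabla_\beta\nabla_ju-\imath F_{j\beta}u,\qquad\partial_jF_{\beta a}=\partial_\beta F_{ja}-\partial_aF_{j\beta}
\end{align*}
express $\nabla_jV_\beta$ through $V_j$ and $\nabla V_j$.

\medskip
Let $\chi(z)$ be a standard cutoff, equal to one on $B^2_\rho$ and supported in $B^2_{2\rho}$, and put $W_a=\chi V_a$. By \eqref{Jacobi}, $\mathcal LW_a$ is negligible for $|y|\leq2\rho$.

\medskip\noindent\textbf{Claim 2.} There is $c_2>0$ such that, on each slice $\{y\}\times B^2_{2\rho}$ with $|y|\leq2\rho$, every $\Phi\in H^1_0$ which is $L^2$-orthogonal to both $W_\beta$ satisfies
\begin{align*}
\int|\nabla_z\Phi|^2+\langle\mathcal P\Phi,\Phi\rangle\,dz\geq c_2\int|\Phi|^2\,dz.
\end{align*}

Otherwise there is a sequence with $k\to0$ and $\|\Phi\|_{L^2}=1$ for which the left-hand side is at most $o(1)$. By Lemma \ref{Unit}(a), after a translation and a gauge change the solutions converge to a vortex with axis $\{z=0\}$. The potential $\mathcal P$ is bounded, and $\mathcal P\geq\frac12I$ outside a fixed disc. So the covariant gradients of $\Phi$ are bounded in $L^2$, and a definite part of the mass of $\Phi$ stays in that disc. A weak limit $(\phi,B)\in H^1(\R^2)$ is therefore nonzero. It has nonpositive quadratic form by lower semicontinuity, and it is orthogonal to the $V_\beta$ by their uniform decay. At the vortex the components $B_j$ decouple and contribute $\int|DB_j|^2+|u_0|^2B_j^2$. By (F2) the limit must vanish, a contradiction.

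\medskip
The Gram matrix $\mathcal G_{\beta\gamma}(y)=\int\langle W_\beta,W_\gamma\rangle\,dz$ is uniformly positive definite, again by Lemma \ref{Unit}(a). For $|y|\leq2\rho$, decompose orthogonally on each slice:
\begin{align*}
W_j=m_j^\beta(y)W_\beta+U_j,\qquad\mathcal G_{\beta\gamma}m_j^\gamma=\int\langle W_j,W_\beta\rangle\,dz.
\end{align*}
By Claim 1, $D\mathcal G$, $m_j$ and all their derivatives are $\la k$. Therefore
\begin{align}\label{Uequation}
\mathcal LU_j-(\Delta m_j^\beta)W_\beta=2\,\partial_im_j^\beta\,\nabla_iW_\beta+\text{negligible terms}\la k^2.
\end{align}
Let $\varphi(y)=(e^{-\lambda|y|}-e^{-\lambda\rho})_+$ with $4\lambda^2=c_2$, so that $|D\varphi|^2\leq\frac12c_2(\varphi^2+e^{-2\lambda\rho})$. Claim 2, applied to $\varphi U_j$ on each slice, gives for each fixed $j$
\begin{align*}
c_2\int\varphi^2|U_j|^2\leq\int\langle\mathcal LU_j,\varphi^2U_j\rangle+\int|D\varphi|^2|U_j|^2.
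\end{align*}
The term $(\Delta m_j^\beta)W_\beta$ does not contribute to the first integral on the right, by orthogonality. The second integral is absorbed up to a negligible error. Since the cylinder has volume $\la1$, \eqref{Uequation} yields $\|\varphi U_j\|_{L^2}\la k^2$. By (I),
\begin{align}\label{Usmall}
U_j\la k^2\qquad\text{for }|y|\leq L.
\end{align}

For $|z|\leq\rho$ we have
\begin{align*}
V_{X_j}=U_j+(m_j^\beta+\partial_jf^\beta)V_\beta.
\end{align*}
On $M$ the scalar component $\nabla_{X_j}u$ of the left-hand side vanishes, while $\nabla_zu$ is uniformly invertible. So \eqref{Usmall} gives $m_j+\partial_jf\la k^2$ for $|y|\leq L$, and (ii) follows. By (I), the derivatives of $m_j+\partial_jf$ are also $\la k^2$.

Finally, multiply $\partial_jT_{j\beta}+\partial_\gamma T_{\gamma\beta}=0$ by $\chi^2$ and integrate in $z$. Since $T_{j\beta}=-2\langle V_j,V_\beta\rangle$, this shows that $\partial_j(\mathcal G_{\beta\gamma}m_j^\gamma)$ is negligible. Hence $\partial_jm_j\la k^2$, and $H(p)=\Delta f(0)\la k^2$.
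\end{proof}

\begin{corollary}\label{Schauder}
Under the same hypotheses with $k\leq k_0/2$, we have on $B^n_{c_1/(2k)}$
\begin{align*}
H\la k^2,\qquad D^3f\la k^2,\qquad[D^2f]_{C^{0,\theta}}\leq C_\theta k^{1+\theta}\quad(0<\theta<1).
\end{align*}
\end{corollary}
\begin{proof}
Proposition \ref{Quadratic} applies with parameter $2k$ at every point of the graph. Thus $H\la k^2$, and $DH\la k^2$ by (I). The graph of $\hat f(y)=kf(y/k)$ over $B^n_{c_1}$ is bounded in $C^2$. Its mean curvature $\hat H$ has $C^{0,\theta}$ norm $\la k^{1-\theta}$, and
\begin{align*}
g^{ij}(D\hat f)\,\partial_{ij}\hat f^\beta=\hat H^\beta-\hat H^i\partial_i\hat f^\beta,
\end{align*}
where $g^{ij}$ is the inverse induced metric. The coefficients are uniformly Lipschitz, so the interior Schauder estimate gives the H\"older bound. As $\theta<1$ is arbitrary, $D^2f-D^2f(y_0)\la k^2$ on unit balls about $y_0$. Now (I) bounds $D^3f$.
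\end{proof}

\subsection{Point-picking}

\begin{proposition}\label{Bound}
For large $R$, we have $\kappa\leq C/R$ on $M\cap B_{\sigma R/2}$.
\end{proposition}
\begin{proof}
Suppose this fails along a sequence with $R\to\infty$. Let $p$ maximise $\kappa(q)(\sigma R-|q|)$ over $q\in M\cap\overline{B_{\sigma R}}$. Put $k=2\kappa(p)$ and $r=\sigma R-|p|$. Then $k\to0$, $kr\to\infty$, and $\kappa\leq k$ on $M\cap B_{r/2}(p)$.

By Proposition \ref{Quadratic}(i) and Corollary \ref{Schauder}, a subsequence of $k(M-p)$ converges in $C^2_{\rm loc}$ to a properly embedded minimal submanifold. By Lemma \ref{Unit}(c) and (F3), the limit is a plane. In coordinates at $p$ we therefore have $|D^2f|=o(k)$, and so $|Df|=o(k)$, on $B_L^n$. Since $V_j=V_{X_j}-\partial_jf^\beta V_\beta$, Proposition \ref{Quadratic}(ii) gives $\kappa(p)=o(k)$. This contradicts $k=2\kappa(p)$.
\end{proof}

\section{Regularity of Level Sets}\label{Levels}

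We now assume, in addition to \eqref{Admissible}, that $A$ satisfies the Coulomb--Neumann condition in $B_R$. Take $k=C/R$ with $C=C(n)$ large. By Proposition \ref{Bound}, the conclusions of Proposition \ref{Quadratic} and Corollary \ref{Schauder} then hold at every point of $M\cap B_{\sigma R/4}$. Put $r_1=c_1/(8k)$, a fixed small multiple of $R$.

Fix $p\in M\cap B_{r_1}$ and use coordinates at $p$. For a function $\Phi$, or for the Cartesian components of a form, write
\begin{align*}
\tilde\Phi(y,\zeta)=\Phi(y,f(y)+\zeta),\qquad\text{so that}\qquad\partial_j\tilde\Phi=\widetilde{X_j\Phi}.
\end{align*}
For $|y|,|\zeta|\leq2r_1$ we have $\dd\geq|\zeta|/2$. Hence each $\nabla^mV_a$, and in particular $F$ and its derivatives, is $O(e^{-c|\zeta|})$ there. All estimates below are uniform in $p$.

\subsection{Tangential derivatives of the curvature}

\begin{lemma}\label{Tangential}
For $|y|,|\zeta|\leq r_1$, the field $V_{X_j}$ and all its derivatives are $\la k^2(1+|y|)$. Moreover,
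\begin{align*}
\tilde F_{aj}\la k(1+|y|),\qquad D_y\tilde F\la k,\qquad D_y^2\tilde F\la k^2(1+|y|).
\end{align*}
\end{lemma}
\begin{proof}
Let $x=(y,f(y)+\zeta)$ with $|y|,|\zeta|\leq2r_1$. If $|\zeta|>\rho$, then $V_{X_j}(x)$ is negligible. Otherwise let $q=(y_q,f(y_q))$ be a point of $M$ nearest to $x$. Then $x-q$ is normal to $M$ and $|x-q|\leq\rho$. Proposition \ref{Quadratic}(ii) at $q$ gives $V_v(x)\la k^2$ for $v=X_j(y_q)\in T_qM$. Normality also gives
\begin{align*}
|y-y_q|\leq\rho|Df(y_q)|\la k(1+|y|).
\end{align*}
So $X_j(y)-v\la k^2(1+|y|)$, which proves the bound for $V_{X_j}$. Its derivatives are bounded by (I), in the form $\|\Phi\|_{C^m}\leq C_{m,\eta}\|\Phi\|_{L^\infty}^{1-\eta}$.

The bound for $\tilde F_{aj}$ follows from $|X_j-\partial_j|\leq Ck|y|$. Since $dF=0$,
\begin{align*}
X_jF_{aa'}=(d\iota_{X_j}F)_{aa'}-(\partial_aX_j^{a''})F_{a''a'}+(\partial_{a'}X_j^{a''})F_{a''a}.
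\end{align*}
The first term on the right and its derivatives are $\la k^2(1+|y|)\leq Ck$. The other two are products of $D^2f$ and $F$. This gives $X_jF\la k$. Applying $X_i$ once more, and using $|D^2f|\leq Ck$ and $D^3f\la k^2$, gives the last estimate.
\end{proof}

\subsection{Derivative estimates for the connection}

\begin{lemma}\label{Connection}
We have $|\tilde A|\leq C/(1+|\zeta|)$ for $|y|,|\zeta|\leq r_1/4$. For each fixed $\Lambda$, and with constants depending on $\Lambda$,
\begin{align}\label{Aestimates}
\tilde A_j\la k,\qquad D_y\tilde A\la k,\qquad D_y^2\tilde A\la k^2\qquad\text{for }|y|,|\zeta|\leq\Lambda.
\end{align}
\end{lemma}
\begin{proof}
Choose a cutoff $\Psi$ such that $\tilde\Psi=1$ for $|y|,|\zeta|\leq r_1/2$, $\tilde\Psi$ is supported in $|y|,|\zeta|<r_1$, and $|D^m\tilde\Psi|\leq C_mk^m$. Let $\Gamma$ be the fundamental solution of $-\Delta$ in $\R^N$, and write
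\begin{align*}
A=A'+A'',\qquad A'=d^\star\bigl(\Gamma*(\Psi F)\bigr).
\end{align*}
The Coulomb condition gives $-\Delta A=d^\star F$, so $A''$ is harmonic where $\Psi=1$.

Put $K=-D\Gamma$, which is homogeneous of degree $1-N$. A change of variables with Jacobian one gives
\begin{align}\label{BiotSavart}
\tilde A'_{a'}(y,\zeta)=\int\mathcal K_a(y;y',\zeta')\,(\tilde\Psi\tilde F_{aa'})(y-y',\zeta-\zeta')\,dy'\,d\zeta',
\end{align}
where $\mathcal K(y;y',\zeta')=K\bigl(y',\zeta'+f(y)-f(y-y')\bigr)$. As $|Df|\leq\frac1{10}$, the argument of $K$ has length comparable to $|(y',\zeta')|$. Integrating first in $y'$,
\begin{align*}
|\tilde A'|\leq C\int_{\R^2}|\zeta'|^{-1}e^{-c|\zeta-\zeta'|}\,d\zeta'\leq\frac C{1+|\zeta|}.
\end{align*}
So the averages of $A'$ against a radial bump of radius $r_1/8$ are $O(k)$. By Lemma \ref{Weak}, the same holds for $A$. The mean value property gives $|A''|\leq Ck$ for $|y|,|\zeta|\leq r_1/4$, which proves the first assertion. It also gives $|D^mA''|\leq C_mk^{1+m}$ near $p$, so $A''$ satisfies \eqref{Aestimates}.

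It remains to treat $A'$. The first two $y$-derivatives of $f(y)-f(y-y')$ are $\la k|y'|$ and $\la k^2|y'|$ respectively. With Lemma \ref{Tangential}, this gives, for $m=0,1,2$ and $|y|,|\zeta|\leq\Lambda$,
\begin{align*}
D_y^m\mathcal K\la k^m|(y',\zeta')|^{1-N},\qquad D_y^m(\tilde\Psi\tilde F)(y-y',\zeta-\zeta')\la k^m(1+|y'|).
\end{align*}
Differentiate \eqref{BiotSavart} under the integral sign. The region $|\zeta'|>\rho$ contributes a negligible amount. Since $N-1=n+1$,
\begin{align*}
\int_{|y'|\leq2r_1,\ |\zeta'|\leq\rho}|(y',\zeta')|^{1-N}(1+|y'|)\,dy'\,d\zeta'\leq C\rho^2\log r_1\la1.
\end{align*}
Hence $D_y^m\tilde A'\la k^m$ for $m=1,2$. The same integral and the bound for $\tilde F_{aj}$ give $\tilde A'_j\la k$.
\end{proof}

\begin{lemma}\label{Scalar}
For each fixed $\Lambda$, the following hold on $\{|y|,|\zeta|\leq\Lambda\}$.
\begin{enumerate}[\rm(a)]
\item As $R\to\infty$, the function $u$ is smoothly close to $e^{\imath\gamma_0}u_0(z)$, for a real constant $\gamma_0$ and a suitable orientation of the $z$-plane.
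\item $D_y\tilde u$ and all its derivatives are $\la k$, and $D_y^3\tilde u\la k^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $A$ is bounded by Lemma \ref{Connection}, and $-\Delta A=\mathbf j$ has bounded derivatives. So all derivatives of $A$, and hence of $u$, are bounded in the given gauge. By Lemma \ref{Unit}(a), any limit as $R\to\infty$ has the form $(e^{\imath\gamma}u_0,A_0+d\gamma)$. Both $A_0$ and $A_0+d\gamma$ are co-closed and bounded by $C/(1+|z|)$. Thus $d\gamma$ is harmonic and obeys the same bound, so it vanishes by Liouville's theorem. This proves (a).

For (b), write
\begin{align}\label{Transport}
\partial_j\tilde u=\widetilde{\nabla_{X_j}u}+\imath\chi_j\tilde u,\qquad\chi_j=\tilde A_j+\partial_jf^\beta\tilde A_\beta.
\end{align}
By Lemma \ref{Tangential}, the first term on the right and its derivatives are $\la k^2$. By \eqref{Aestimates} and the bounds for $f$, we have $\chi_j\la k$ and $D_y^2\chi_j\la k^2$. By (I), all derivatives of $\chi_j$ are $\la k$, and so the same is true of $D_y\tilde u$. Now differentiate \eqref{Transport} twice in $y$. Each of the terms $\tilde u\,D_y^2\chi_j$, $D_y\chi_j\,D_y\tilde u$ and $\chi_jD_y^2\tilde u$ is $\la k^2$.
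\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}
Take $\tau_0=2\pi\tau$ and rescale, so that \eqref{Admissible} holds with $R=R_0/\e$. Since $r_1/R$ is a dimensional constant, we may fix $R_0=R_0(n)$ so that $r_1=4/\e$. Then $k$ is a dimensional multiple of $\e$. From now on constants may depend on $b$. Enlarge $L_b$ so that $f_0(L_b)\geq1-b/2$.

Lemma \ref{Unit}(b) gives $p_0\in M$ with $|p_0|\leq L_b$. Rotate so that $T_{p_0}M=\R^n\times\{0\}$. By Proposition \ref{Quadratic} and Corollary \ref{Schauder}, $M\cap\mathcal C_{r_1}$ is the graph of a map $f^0$ with
\begin{align}\label{Nodal}
\begin{gathered}
|f^0(0)|\leq2L_b,\qquad|Df^0|\leq\tfrac1{10},\qquad|D^2f^0|\leq Ck,\\
D^3f^0\la k^2,\qquad[D^2f^0]_{C^{0,\theta}}\leq C_\theta k^{1+\theta}\quad(0<\theta<1).
\end{gathered}
\end{align}
Fix $|t|\leq1-b$.

\medskip\noindent\textbf{Claim 1.} The set $\{u=t\}\cap\mathcal C_{r_1/2}$ is the graph of a smooth map $f^t$ on $B^n_{r_1/2}$, and $|f^t-f^0|\leq2L_b$.

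\smallskip
Let $|y|<r_1/2$ and $p=(y,f^0(y))$. By Lemma \ref{Unit}(b), any point of the level on this slice lies in the vertical disc of radius $2L_b$ about $p$. By Lemma \ref{Scalar}(a), on that disc $u$ is $C^1$-close to $e^{\imath\gamma_0}u_0$ composed with the orthogonal projection onto the normal plane at $p$. By (F1), the latter map is an embedding of the closed disc, and its image contains $\{|t|\leq1-b/2\}$. So for large $R$ the equation $u=t$ has exactly one solution in the disc, and this solution is nondegenerate. The implicit function theorem gives smoothness.

\medskip\noindent\textbf{Claim 2.} $D^3f^t\la k^2$ on $B^n_{r_1/2}$.

\smallskip
Take $p$ as above, and pass to coordinates at $p$. Near the point just found, the level is given by $\zeta=s(y)$, where $\tilde u(y,s(y))=t$. Lemma \ref{Scalar} applies with $\Lambda=3L_b$ and shows that $D_\zeta\tilde u$ is uniformly invertible. Differentiating the equation once and twice gives $Ds\la k$ and $D^2s\la k$.

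Differentiating a third time expresses $D_\zeta\tilde u\,D^3s$ as $-D_y^3\tilde u$ plus further terms. Each of these contains at least two factors taken from $Ds$, $D^2s$ and the derivatives of $D_y\tilde u$. Hence $D^3s\la k^2$.

The level is thus the graph of $f+s$ over $T_pM$, with slope $\la k$, second derivatives $\la k$ and third derivatives $\la k^2$. The plane $T_pM$ has slope at most $\frac1{10}$ over $\R^n\times\{0\}$. Rotating back, the chain rule gives
\begin{align*}
|D^3f^t|\leq C\bigl(|D^3(f+s)|+|D^2(f+s)|^2\bigr)\la k^2.
\end{align*}

\medskip
By the two claims and \eqref{Nodal}, the difference $g=f^t-f^0$ satisfies $|g|\leq2L_b$ and $D^3g\la k^2$. Interpolation on balls of radius $k^{-2/3}$ contained in $B^n_{r_1/2}$ gives
\begin{align*}
Dg\la k^{2/3},\qquad D^2g\la k^{4/3},\qquad[D^2g]_{C^{0,\alpha}}\la k^{(4+2\alpha)/3}.
\end{align*}
Return to the original scale by setting $f_\e^t(y)=\e f^t(y/\e)$ for $y\in B_2^n$. By \eqref{Nodal}, $f^0_\e$ is bounded in $C^{2,\alpha}(B_2^n)$. Since $\frac{4+2\alpha}3-(1+\alpha)=\frac{1-\alpha}3$, the estimates for $g$ become
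\begin{align*}
\|f_\e^t-f_\e^0\|_{C^{2,\alpha}(B_2^n)}\la\e^{(1-\alpha)/3}.
\end{align*}
This proves both inequalities in the theorem, uniformly in $t$.

Finally, $|f_\e^0|\leq\frac14$ for small $\e$, so $\mathcal U_\e\subset B_2^n\times B_2^2\subset B_{R_0}$. A point of the graph of $f_\e^t$ over $B_1^n$ is within $2L_b\e$ of the nodal set. Its nearest nodal point therefore lies over $B_{3/2}^n$, and the point belongs to $\mathcal U_\e$. This gives the last assertion.
\end{proof}

\appendix
\section{Coulomb Gauge}\label{Appendix}

The following weak bound was used for the harmonic part of the connection. The device of replacing $F$ by $J$ is taken from \cite[Lemma 9.1]{NW}.

\begin{lemma}\label{Weak}
Let $(u,A)$ be a solution in $B_R$, $R\geq1$, satisfying \eqref{Admissible} and the Coulomb--Neumann condition. For every smooth one-form $\phi$ with compact support in $B_R$,
\begin{align*}
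\left|\int A\cdot\phi\right|\leq CR^{n+1}\bigl(\|\phi\|_{L^\infty}+R\|D\phi\|_{L^\infty}\bigr).
\end{align*}
\end{lemma}
\begin{proof}
The energy bound gives $\|J\|_{L^1}\leq CR^n$ and $\|u\|_{L^2}^2=|B_R|-2\int w\leq CR^N$. Hence
\begin{align*}
\|\mathbf j\|_{L^1}\leq\|u\|_{L^2}\|\nabla u\|_{L^2}\leq CR^{n+1}.
\end{align*}
By \eqref{Bochner}, $d(A+\mathbf j)=J$. So (F4) gives $A=\vartheta-\mathbf j+d\gamma$, with $\|\vartheta\|_{L^1}\leq CR^{n+1}$ and $\gamma\in W^{1,1}(B_R)$.

Solve $\Delta g=\operatorname{div}\phi$ in $B_R$ with $\partial_\nu g=0$, and put $\phi'=\phi-dg$. The $W^{2,q}$ estimate for the Neumann problem, with $q>N$, gives
\begin{align*}
\|\phi'\|_{L^\infty}\leq C\bigl(\|\phi\|_{L^\infty}+R\|D\phi\|_{L^\infty}\bigr).
\end{align*}
Both $A$ and $\phi'$ are orthogonal to gradients. Therefore
\begin{align*}
\int A\cdot\phi=\int A\cdot\phi'=\int(\vartheta-\mathbf j)\cdot\phi',
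\end{align*}
and the estimate follows.
\end{proof}

\end{document}
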